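\documentclass[aps,prb,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vac}{\varnothing}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Deterministic Bell states from a spin qudit in silicon:\\ third quantisation beyond the collision limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent single photons, each spread over many modes, can entangle separate parties without ever interacting. This is the idea behind third quantisation. Its efficiency is limited by collisions, in which two photons reach the same party. A recent proposal based on an antimony donor in silicon sends two photons to eight parties and obtains a Bell state with an efficiency of 87.5\%. In this work, we show that the same two-photon state yields a Bell state with an efficiency of exactly 100\% after two rounds of local measurements, provided that the parties share a phase reference. We prove that, without the reference, no linear-optical distribution of two photons to eight parties exceeds 87.5\%. For $N$ photons and $N^3$ parties, our method lowers the failure probability from order $1/N$ to order $1/N^2$. If no reference is available, surplus photons can be used: $3N$ photons sent to only $3N$ parties give the exact $N$-party third-quantised state with failure probability at most $e^{-N/2}$. This last protocol is optimal for its input state among all protocols without a reference.
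\end{abstract}
\maketitle

\section{Introduction}
Photons and matter qubits have complementary strengths. Photons are easy to distribute, but the linear-optical gates that entangle them succeed only some of the time~\cite{KLM}. Matter qubits have deterministic gates, but these act only over short distances. A hybrid device can leave the distribution to the photons and the processing to the qubits that receive them.

Rudolph's third quantisation~\cite{Rudolph} reduces the distribution step to a minimum. Each of $N$ independent photons is spread uniformly over $K$ parties in a $W$ state. If the photons reach $N$ different parties, these parties share a symmetric entangled state that supports universal quantum computing. Collisions are made rare by taking $K=N^3$, which leaves an error of order $1/N$. \"Ust\"un \textit{et al.}~\cite{Ustun} proposed realising the case $N=2$, $K=8$ with an antimony donor as the emitter and transmons as the receivers. Their experiment gives a Bell state to a random pair of parties with an upper-bound efficiency of $7/8$, and the scheme becomes deterministic only as $K\to\infty$. An emitter can of course produce a Bell state directly, by addressing two chosen parties or by entangling successive photons~\cite{Lindner}. The question in third quantisation is what the receivers can obtain from photons that are independent and uniformly spread.

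The closest results on this question come from random-party distillation. Fortescue and Lo showed that local operations and classical communication (LOCC) turn one $W$ state into a Bell state between a random pair, with a probability that tends to one as the number of rounds grows~\cite{FL07,FL08,Cui}. For three parties, $r$ rounds give $r/(r+1)$. This trade-off is essentially optimal~\cite{Liu}, and no LOCC protocol reaches probability one~\cite{CCL}. Two copies of the three-party state were considered in Ref.~\cite{FL08}, with the average entanglement entropy as the figure of merit. For photons, all of these protocols require a shared phase reference~\cite{BRS}. Rudolph also remarks that a computation can tolerate collisions, and can even use $W$ states of constant size~\cite{Rudolph}, but he does not give a way to recover the third-quantised state from them.

In this work, we show how to use the collision events. Our main result is that the two-photon state of Ref.~\cite{Ustun} can be converted into a Bell state with probability exactly one, in two rounds, for any number of parties. We then extend the method to $N$ photons, where it reduces the failure probability quadratically. Finally, we show that surplus photons reduce the number of parties from $N^3$ to $O(N)$, with exponentially small error and no phase reference. We also prove that one of these two resources, a reference or a surplus, is needed for any improvement at all. All results are analytical, and the numbers we quote are evaluations of closed formulas.

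\section{Antimony donor and receivers}\label{sec:model}
We use the emitter of Ref.~\cite{Ustun} unchanged. A $^{123}$Sb donor has nuclear spin $7/2$ and hence eight nuclear levels~\cite{Fuentes}. These are prepared in a uniform superposition, and each in turn triggers the emission of a microwave photon into its own time bin. Measuring the nucleus in the Fourier basis leaves the photon in the state $\ket{W_8}$, up to known phases. A switch sends time bin $k$ to party $k$.

Suppose that $M$ photons are emitted independently to $K$ parties. We label the photons $a=1,\dots,M$, so that each party holds one mode per label. Let $\ket{S}_k$ be the state of party $k$ in which exactly the modes with labels in $S$ are occupied, and let $\ket{\vac}_k$ be the vacuum. Then
\begin{equation}\label{eq:input}
\ket{W_K}^{\otimes M}=K^{-M/2}\sum_{f}\bigotimes_{k=1}^K\ket{f^{-1}(k)}_k ,
\end{equation}
where the \emph{configuration} $f$ runs over all $K^M$ assignments of photons to parties. We write $n_k$ for the photon number of party $k$, and $\Pi_n$ for the projector onto the $n$-photon subspace of a party. The target is the third-quantised state of $N\ge2$ parties,
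\begin{equation}\label{eq:sigma}
\ket{\Sigma_N}=\frac{1}{\sqrt{N!}}\sum_{\pi}\ket{\pi(1)}\ket{\pi(2)}\cdots\ket{\pi(N)},
\end{equation}
where $\pi$ runs over the permutations of $N$ labels. For $N=2$ it is a Bell state. A run succeeds if the announced outcomes identify $N$ parties who hold $\ket{\Sigma_N}$ exactly, up to known local unitaries. The \emph{efficiency} $P$ is the probability of success.

For $M=N$, discarding the collisions gives~\cite{Ustun}
\begin{equation}\label{eq:P0}
P_0=\frac{K!}{(K-N)!\,K^N}.
\end{equation}
With $\lambda=N(N-1)/(2K)$, this satisfies $1-\lambda\le P_0\le e^{-\lambda}$.

Phase reference: The modes of party $k$ may acquire a common phase $e^{i\theta_kn_k}$. The parties \emph{share a reference} if the $\theta_k$ are known, in which case we set them to zero. They have \emph{no reference} if the $\theta_k$ are unknown, independent and uniform. Equation~\eqref{eq:P0} holds in both cases.

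Without a reference, $P_0$ is the exact optimum for $N$ photons. It cannot be exceeded by any passive linear network, uniform or not, followed by any LOCC protocol (see details in~\ref{app:bound}). In the proposed device, however, all eight receivers are on one chip and can be driven from one microwave clock. Sharing a reference then amounts to calibrating the emission and path phases.

Receivers: As in Ref.~\cite{Ustun}, the photons are absorbed by transmons. That proposal has one transmon per party and measures the photons one after the other. We need more: each party stores each of its modes in a separate transmon, and can apply gates between these and a readout ancilla. For two photons this makes three transmons per party. No quantum gate ever acts between different parties.

\section{Experimental protocol for deterministic Bell states}\label{sec:bell}
Our goal is to obtain a Bell state from every term of $\ket{W_K}^{\otimes2}$. A collision destroys the entanglement only once its location is known. We therefore choose measurements that never distinguish a collision from all other configurations.

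\subsection{Two rounds of local measurements}
We write the four local states in occupation notation as $\ket{00}$, $\ket{10}$, $\ket{01}$ and $\ket{11}$. Call the last two parties $G$ and $H$, and let $X$ denote any of the other $K-2$. For antimony, $X$ is one of $A,\dots,F$. In the first round, the parties act simultaneously:
\begin{itemize}
\item Each party $X$ measures $\{\Pi_0,\Pi_1+\Pi_2\}$ and raises a flag if it is not empty.
\item Party $G$ measures the parity $\{\Pi_0+\Pi_2,\Pi_1\}$ and raises a flag if it is odd.
\item Party $H$ does nothing.
\end{itemize}
These projectors are diagonal in the configurations. Each pattern of flags therefore leaves the uniform superposition of the configurations consistent with it. There are four cases.

If two parties $j$ and $k$ raise a flag, each holds one photon, and they share
\begin{equation}
\ket{\Psi^+_{jk}}=\tfrac{1}{\sqrt2}\big(\ket{10}_j\ket{01}_k+\ket{01}_j\ket{10}_k\big).
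\end{equation}
If only $G$ raises a flag, the other photon is at $H$, and the state is $\ket{\Psi^+_{GH}}$. If there is no flag, the photons are either both at $G$ or both at $H$. This is again a Bell state,
\begin{equation}
\ket{\Phi_{GH}}=\tfrac{1}{\sqrt2}\big(\ket{11}_G\ket{00}_H+\ket{00}_G\ket{11}_H\big).
\end{equation}
If only one party $X$ raises a flag, then $G$ holds an even number of photons smaller than two, so it is empty. The state is
\begin{equation}
\begin{aligned}
\ket{\chi_{XH}}=\tfrac{1}{\sqrt3}\big(&\ket{10}_X\ket{01}_H+\ket{01}_X\ket{10}_H\\
&+\ket{11}_X\ket{00}_H\big),
\end{aligned}
\end{equation}
which is a maximally entangled state of two qutrits. The probabilities of the four cases are listed in Table~\ref{tab:flags}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Flags} & \textbf{State} & \textbf{Probability} & $K=8$\\
\hline
Two parties & $\ket{\Psi^+_{jk}}$ & $(K-1)(K-2)/K^2$ & $42/64$\\
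$G$ only & $\ket{\Psi^+_{GH}}$ & $2/K^2$ & $2/64$\\
None & $\ket{\Phi_{GH}}$ & $2/K^2$ & $2/64$\\
One $X$ only & $\ket{\chi_{XH}}$ & $3(K-2)/K^2$ & $18/64$\\
\hline
\end{tabular}
\caption{Outcomes of the first round. The probabilities sum to one, and every outcome is maximally entangled.}
\label{tab:flags}
\end{table}

A second round is needed only in the last case. By Nielsen's theorem~\cite{Nielsen}, a maximally entangled qutrit pair can be turned into a Bell state with certainty. Explicitly, $X$ performs the measurement with Kraus operators
\begin{equation}\label{eq:second}
\begin{aligned}
Q_0&=\tfrac1{\sqrt2}\big(\ket{10}\bra{10}+\ket{01}\bra{01}\big),\\
Q_1&=\tfrac1{\sqrt2}\big(\ket{10}\bra{10}+\ket{11}\bra{11}\big),\\
Q_2&=\tfrac1{\sqrt2}\big(\ket{01}\bra{01}+\ket{11}\bra{11}\big).
\end{aligned}
\end{equation}
The sum $\sum_iQ_i^\dagger Q_i$ is the identity on the non-vacuum states of $X$. Each outcome keeps two of the three terms of $\ket{\chi_{XH}}$ with equal weight. Outcome $0$ gives $\ket{\Psi^+_{XH}}$. Outcome $1$ locates the first photon at $X$, and leaves the two transmons that store the second photon in $(\ket{0}_X\ket{1}_H+\ket{1}_X\ket{0}_H)/\sqrt2$. Outcome $2$ does the same with the photons exchanged.

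Every run thus ends with a known Bell state on a known pair:
\begin{equation}\label{eq:main}
P=1\qquad\text{for } M=N=2 \text{ and every } K\ge2 .
\end{equation}
For the antimony donor, this replaces 87.5\% by 100\%. If the roles of the eight parties are permuted at random, each of the 28 pairs (56 ordered pairs) is equally likely to receive the Bell state.

\subsection{Implementation and errors}
Readout: The vacuum test is one Toffoli gate onto the ancilla, with both controls conditioned on $\ket0$. The parity test is two CNOT gates. Equation~\eqref{eq:second} takes two binary measurements, each a controlled rotation of the ancilla followed by its readout. The first is $\{\Pi_1/\sqrt2,\ \Pi_1/\sqrt2+\Pi_2\}$. After its second outcome, $X$ measures $\{\ket{10}\bra{10}+\Pi_2/\sqrt2,\ \ket{01}\bra{01}+\Pi_2/\sqrt2\}$. We treat these local operations as ideal.

Decoherence: The protocol is a quantum channel that maps the ideal input exactly to a Bell state. Since fidelity cannot decrease under a channel, the average Bell fidelity is at least the fidelity of the stored state with $\ket{W_8}^{\otimes2}$, whatever the noise. Errors in the reference are suppressed further, because 50 of the 64 parts of the output probability belong to states $\ket{\Psi^+}$, which do not depend on the $\theta_k$. If every difference $\theta_j-\theta_k$ has mean square at most $\sigma^2$, the resulting infidelity is at most $5\sigma^2/64$ (see details in~\ref{app:noise}).

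Photon loss: Let each photon survive emission, routing and storage independently with probability $\eta$. Post-selection detects every loss, whereas our protocol detects only some. To compare the two on equal terms, we average the Bell fidelity over all runs, and let a run that is known to have failed output a product state of fidelity $1/2$. Post-selection then achieves
\begin{equation}\label{eq:F0}
F_0=\tfrac12+\tfrac7{16}\eta^2,
\end{equation}
and no protocol without a reference does better on this input. With $x=(1-\eta)/\eta$, our protocol achieves
\begin{equation}\label{eq:F}
F\ge F_0+\frac{\eta^2}{64}\big(4-5\sigma^2-24x-32x^2\big),
\end{equation}
as shown in~\ref{app:noise}. For $\sigma=0$ the advantage persists up to a loss of 12\%, which covers the range of 1\% to 10\% considered in Ref.~\cite{Ustun}. At 2\% loss it persists up to $\sigma=0.83$~rad. For example, 2\% loss and $\sigma=0.2$~rad give $F\ge0.969$, compared with $F_0=0.920$.

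\section{Multipartite entanglement beyond the collision limit}\label{sec:multi}
In this section, we improve on Eq.~\eqref{eq:P0} for general $N$, first with a reference and then with surplus photons.

\subsection{Repairing a collision}
A single collision leaves one party with two photons and one of the $N$ intended parties with none. The vacuum can stand in for the missing photon. The party with two photons gives up one of them and announces its label $b$. Every other party then exchanges its states $\ket{\vac}$ and $\ket b$. This produces all the terms of $\ket{\Sigma_N}$ except those in which the first party holds $b$, and these can be taken from the collision-free part of the state. The repair is exact if the weights are matched (see details in~\ref{app:repair}).

Weak measurements of the Fortescue--Lo type bring Eq.~\eqref{eq:input} into the required form. For $M=N<K$ and any integer $R\ge1$, the protocol in~\ref{app:steps} uses at most $R+3$ rounds and has efficiency
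\begin{equation}\label{eq:PN}
P\ge P_0+(1-\delta)P_1,
\end{equation}
where, with $L=K-N+1$,
\begin{equation}\label{eq:delta}
\begin{aligned}
P_1&=\binom N2\frac{K!}{L!\,K^N},\\
\delta&=\frac{2(N-2)}{L+1}+2^{-L}+\frac{L}{2R}.
\end{aligned}
\end{equation}
Here $P_1$ is the probability that exactly $N-1$ parties are occupied. It follows that
\begin{equation}\label{eq:squared}
1-P\le\tfrac12\lambda^2+\lambda\delta .
\end{equation}
For $K=N^3$ and $R=K^2$, the failure probability is at most $1/(8N^2)+O(N^{-3})$. Discarding collisions from the same state fails with probability $1/(2N)+O(N^{-2})$. For three photons from one antimony donor, Eq.~\eqref{eq:PN} with $R=200$ raises the efficiency from $0.656$ to at least $0.88$.

\subsection{Surplus photons}
Emitting more than $N$ photons needs no additional nuclear levels, since the donor simply repeats its sequence. The receivers proceed as follows.
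\begin{itemize}
\item Each party measures $n_k$, without resolving the labels, and announces it. Let $m$ be the number of occupied parties. The run fails if $m<N$.
\item Each party with $n_k\ge2$ removes $n_k-1$ of its photons at random and announces their labels, using the measurement in Eq.~\eqref{eq:shed}. This leaves exactly $\ket{\Sigma_m}$ on the remaining labels.
\item Any $m-N$ of the occupied parties read out and announce their label. This leaves $\ket{\Sigma_N}$.
\end{itemize}
The second step is related to the photon subtraction used in `bleeding'~\cite{Bartolucci,Rudolph}. No step depends on the phases $\theta_k$. The efficiency is
\begin{equation}\label{eq:surplus}
P=\Pr[m\ge N]=\frac1{K^M}\sum_{m=N}^{K}S(M,m)\frac{K!}{(K-m)!},
\end{equation}
where $S(M,m)$ is a Stirling number of the second kind. No protocol without a reference does better on $\ket{W_K}^{\otimes M}$. This and the other claims of this subsection are proved in~\ref{app:surplus}.

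For a Bell state, Eq.~\eqref{eq:surplus} becomes $1-K^{1-M}$. A third photon from the antimony donor thus raises the efficiency per run from 87.5\% to 98.4\%, although it lowers the yield per photon. The gain is much greater for larger states, as Table~\ref{tab:surplus} shows.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Target size} $N$ & 2 & 3 & 4 & 5 & 6\\
\hline
$M=N$, no loss & 0.875 & 0.656 & 0.410 & 0.205 & 0.077\\
$M=2N$, no loss & 0.998 & 0.993 & 0.980 & 0.944 & 0.850\\
\hline
$M=N$, 2\% loss & 0.840 & 0.618 & 0.378 & 0.185 & 0.068\\
$M=2N$, 2\% loss & 0.921 & 0.880 & 0.834 & 0.771 & 0.667\\
\hline
\end{tabular}
\caption{Efficiency of preparing $\ket{\Sigma_N}$ from one antimony donor ($K=8$) without a reference. The rows with $M=N$ correspond to the scheme of Ref.~\cite{Ustun}.}
\label{tab:surplus}
\end{table}

Regarding the scaling: Let $K=\kappa N$ and $M=\mu N$, and define $\gamma=\kappa(1-e^{-\mu/\kappa})$. If $\gamma>1$, then
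\begin{equation}\label{eq:exp}
1-P\le\exp\!\big[-2(\gamma-1)^2N/\mu\big].
\end{equation}
For $K=M=3N$ this is below $e^{-N/2}$. The number of parties, and with it the dimension of the emitter, falls from $N^3$ to $3N$. The total number of time bins falls from $N^4$ to $9N^2$. Repeating the post-selected scheme cannot achieve this, because for $K=3N$ each attempt succeeds with probability at most $e^{-(N-1)/6}$.

The threshold $\gamma=1$ is sharp. Even with a reference, every LOCC protocol on $\ket{W_K}^{\otimes M}$ obeys
\begin{equation}\label{eq:converse}
P\le\frac{K\,[1-(1-1/K)^M]}{N-1},
\end{equation}
and the right-hand side tends to $\gamma$ as $N\to\infty$. The efficiency therefore cannot approach one if $\gamma<1$. In particular, a linear number of parties always requires surplus photons.

Regarding photon loss: Every loss is detected, because the announced numbers then sum to less than $M$. Discarding such runs multiplies Eq.~\eqref{eq:surplus} by $\eta^M$ and leaves the fidelity at one. This factor is smaller than $\eta^N$, so loss limits the useful surplus. For $N=2$ and $M=3$, some lossy runs can be kept, and the efficiency becomes $\frac78\eta^2(1+\eta/8)$. This exceeds the value $\frac78\eta^2$ of Ref.~\cite{Ustun} for every $\eta>0$.

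\section{Conclusion - Outlook}
In this work, we showed that two independent photons from an antimony donor give a Bell state in every ideal run. The protocol needs two rounds of local measurements and a phase reference, and we proved that the reference cannot be omitted. For larger third-quantised states, a reference reduces the failure probability quadratically. Surplus photons make it exponentially small with a linear number of parties, down to a threshold that no LOCC protocol can improve.

The cost of these gains falls on the receivers. They must store their modes for the whole emission sequence and measure them non-destructively, so our protocols are not available to receivers limited to linear optics and photodetection. The errors of the local gates remain to be assessed for a specific device.

We have obtained exact determinism only for $N=2$. The repair uses the vacuum to represent one missing label, and with two collisions an empty party does not know which label it should represent. Whether $\ket{W_K}^{\otimes N}$ can be converted into $\ket{\Sigma_N}$ with certainty for some $N\ge3$ and finite $K$ remains open.

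\onecolumngrid
\section*{Appendix}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A-\Roman{section}}
\renewcommand{\theequation}{A.\arabic{equation}}

\section{Upper bound efficiency without a phase reference}\label{app:bound}
Let $N$ photons enter $N$ orthogonal input modes of a passive, possibly lossy, linear network whose outputs are divided among $K\ge N$ parties. We show that, without a reference, every LOCC protocol has $P\le P_0$. We use the decomposition by local photon number of Wiseman and Vaccaro~\cite{WV} and a determinant argument of the kind introduced in Ref.~\cite{VDD}. For two photons and two parties, Brod and Galv\~ao use a related trade-off to bound the CHSH value~\cite{Brod}.

Let $A_k$ be the block of the transfer matrix that maps the $N$ input modes to the modes of party $k$, and put $D_k=A_k^\dagger A_k$. Then $\sum_kD_k\le I$. Averaging over the $\theta_k$ turns the state into a mixture of sectors with definite $(n_1,\dots,n_K)$. Within a sector, an empty party is unentangled with the others and remains so under LOCC. Success on a set $J$ of $N$ parties can therefore come only from the sector with one photon at each member of $J$. Its unnormalised state is
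\begin{equation}
\sum_\pi\bigotimes_{k\in J}A_k\ket{\pi(k)}=\sqrt{N!}\,\Big(\bigotimes_{k\in J}A_k\Big)\ket{\Sigma_N}.
\end{equation}

We first note an inequality. Every one-party marginal of $\ket{\Sigma_N}$ is $I/N$. For invertible $N\times N$ matrices $C_k$, Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\Big\|\Big(\bigotimes_kC_k\Big)\ket{\Sigma_N}\Big\|^2
=\bra{\Sigma_N}e^{\sum_k\log C_k^\dagger C_k}\ket{\Sigma_N}
\ge e^{\frac1N\sum_k\tr\log C_k^\dagger C_k}
=\prod_k\det(C_k^\dagger C_k)^{1/N}.
\end{equation}

Refine the protocol by measuring every system that it discards. Each outcome $y$ that succeeds on $J$ then has a product Kraus operator $\bigotimes_kB_k^y$, where $B^y_k$ maps into $\mathbb C^N$ for $k\in J$. Put $E_k^y=B_k^{y\dagger}B_k^y$ and $w_y=\prod_{k\notin J}\bra\vac E_k^y\ket\vac$. Completeness implies
\begin{equation}\label{eq:complete}
\sum_yw_y\bigotimes_{k\in J}E_k^y\le I .
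\end{equation}
With $C_k=B_k^yA_k$, success means that $(\bigotimes_kC_k)\ket{\Sigma_N}=c_y\ket{\Sigma_N}$ with $c_y\ne0$, and it occurs with probability $p_y=N!\,w_y|c_y|^2$. The marginals of $\ket{\Sigma_N}$ have full rank, so each $C_k$ is invertible. Applying Eq.~\eqref{eq:jensen} to the inverses gives $|c_y|^2\le\prod_k\det(C_k^\dagger C_k)^{1/N}$.

Write $A_k=V_kD_k^{1/2}$ with $V_k$ an isometry, and let $g_k=(\det D_k)^{1/N}$. By the inequality of arithmetic and geometric means,
\begin{equation}
p_y\le N!\,w_y\prod_{k\in J}g_k\det(V_k^\dagger E_k^yV_k)^{1/N}
\le N!\Big(\prod_{k\in J}g_k\Big)\,w_y\prod_{k\in J}\tr\Big(E_k^y\,\frac{V_kV_k^\dagger}{N}\Big).
\end{equation}
Each $V_kV_k^\dagger/N$ is a density matrix, so Eq.~\eqref{eq:complete} gives $\sum_yp_y\le N!\prod_{k\in J}g_k$. Moreover, $\sum_{k=1}^Kg_k\le\sum_k\tr D_k/N\le1$. Summing over $J$ and using Maclaurin's inequality, we obtain
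\begin{equation}
P\le N!\sum_{|J|=N}\prod_{k\in J}g_k\le N!\binom KN\Big(\frac1K\sum_kg_k\Big)^N\le P_0 .
\end{equation}

\section{Phase noise and photon loss in the Bell protocol}\label{app:noise}
We take $K=8$. All the measurements in Sec.~\ref{sec:bell} are diagonal, so their probabilities do not depend on the $\theta_k$. A relative phase $\phi$ between the two terms of a Bell state causes an infidelity $\sin^2(\phi/2)\le\phi^2/4$. The states $\ket{\Psi^+}$ have $\phi=0$. The outcomes $Q_1$ and $Q_2$ have total probability $12/64$ and $\phi=\theta_X-\theta_H$. The state $\ket{\Phi_{GH}}$ has probability $2/64$ and $\phi=2(\theta_G-\theta_H)$. The mean infidelity without loss is therefore
\begin{equation}
\epsilon\le\frac{12}{64}\,\frac{\sigma^2}4+\frac2{64}\,\sigma^2=\frac{5\sigma^2}{64}.
\end{equation}

To detect loss, $H$ measures its parity at the end, unless the outcome was $Q_1$ or $Q_2$. The parity should be odd after `$G$ only' or $Q_0$, and even otherwise. This test does not disturb a loss-free run. A run that fails it is declared lost.

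Exactly one photon is lost with probability $2\eta(1-\eta)$. If the survivor is at $G$ or $H$, the test fails. With probability $6/8$ it is at a party $X$. That party obtains $Q_0$ with probability $1/2$, and the test fails; otherwise the loss goes unnoticed. The loss of both photons also goes unnoticed. The probability of an undetected loss is thus
\begin{equation}
p_u=\tfrac34\eta(1-\eta)+(1-\eta)^2=\eta^2\big(\tfrac34x+x^2\big).
\end{equation}
Assigning fidelity zero to these runs gives $F\ge\eta^2(1-\epsilon)+\frac12(1-\eta^2-p_u)$, which implies Eq.~\eqref{eq:F}.

Without a reference, the input is a mixture of the states $\ket{\Psi^+_{jk}}$, with total weight $7\eta^2/8$, and of states in which at most one party is occupied. The latter are fully separable, so LOCC gives them a Bell fidelity of at most $1/2$. The average fidelity is then at most $\frac78\eta^2+\frac12(1-\frac78\eta^2)=F_0$, and post-selection attains this value.

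\section{Exact repair of one collision}\label{app:repair}
Consider $N$ parties and $N$ labels. One party, which we call the \emph{pivot}, holds one or two photons, and each of the others holds at most one. We define two families of unnormalised states of these other $N-1$ parties. The state $\ket{s_a}$ is the sum of all configurations in which they hold the labels other than $a$, one each. The state $\ket{h_{ab}}=\ket{h_{ba}}$ is the sum of all configurations in which one of them is empty and the rest hold the labels other than $a$ and $b$, one each. Note that $\ket{\Sigma_N}\propto\sum_a\ket a\ket{s_a}$.

We claim that, for $0\le\rho\le2$, the state
\begin{equation}\label{eq:pivot}
\sum_a\ket a\ket{s_a}+\sqrt\rho\sum_{a<b}\ket{\{a,b\}}\ket{h_{ab}}
\end{equation}
can be converted into $\ket{\Sigma_N}$ with certainty. The pivot performs the measurement
\begin{equation}
T_0=\sqrt{1-\frac\rho2}\;\Pi_1,\qquad
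T_b=\sqrt{\frac\rho2}\,\ket b\bra b+\frac1{\sqrt2}\sum_{a\ne b}\ket a\bra{\{a,b\}},\qquad b=1,\dots,N.
\end{equation}
Each $T_b^\dagger T_b$ is diagonal. A one-photon state receives total weight $(1-\rho/2)+\rho/2$, and a two-photon state receives $1/2$ from each of its labels. The measurement is therefore complete on the support of the pivot.

Outcome $0$ gives $\ket{\Sigma_N}$ directly. Outcome $b$ gives
\begin{equation}
\sqrt{\frac\rho2}\,\Big(\ket b\ket{s_b}+\sum_{a\ne b}\ket a\ket{h_{ab}}\Big).
\end{equation}
Every other party now applies the local unitary that exchanges $\ket\vac$ and $\ket b$. In $\ket{s_b}$ no party is empty or holds $b$, so this state is unchanged. In $\ket{h_{ab}}$ the empty party acquires $b$, so this state becomes $\ket{s_a}$. The result is $\ket{\Sigma_N}$. For $N=2$ and $\rho=1$, this is the measurement of Eq.~\eqref{eq:second} up to local unitaries.

\section{Steps of the $N$-photon protocol}\label{app:steps}
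Let $q_{-1}=1$ and $q_t=(R-t)/(2R)$ for $t=0,\dots,R$. Initially all $K$ parties are active.

i) In round $t=0,1,\dots$, each active party performs the weak vacuum measurement of Fortescue and Lo~\cite{FL07,FL08},
\begin{equation}
\text{leave: }\sqrt{1-q_t/q_{t-1}}\;\Pi_0,\qquad
\text{stay: }\sqrt{q_t/q_{t-1}}\;\Pi_0+(I-\Pi_0).
\end{equation}
The parties stop after the first round that leaves at most $N$ of them active. This happens by round $R$, because $q_R=0$. If fewer than $N$ remain, the run fails. Otherwise, let $q\le1/2$ be the final value of $q_t$. The active parties hold all the photons, and a configuration has relative amplitude $\sqrt q$ for each active party that it leaves empty.

ii) Each of the $N$ active parties measures
\begin{equation}
\text{pivot: }\sqrt q\,\Pi_1+\Pi_2,\qquad
\text{ordinary: }\Pi_0+\sqrt{1-q}\,\Pi_1,\qquad
\text{overflow: }\sum_{n\ge3}\Pi_n .
\end{equation}

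iii) Suppose that there is exactly one pivot and no overflow. A collision-free configuration then has squared amplitude proportional to $q(1-q)^{N-1}$. The only other surviving configurations have two photons at the pivot and one empty party, with squared amplitude proportional to $q(1-q)^{N-2}$. The state is Eq.~\eqref{eq:pivot} with $\rho=1/(1-q)\le2$, and the repair succeeds with certainty. For any other outcome, all active parties measure their photon numbers. If all are equal to one, the state is $\ket{\Sigma_N}$, because no operator so far has depended on the labels. Otherwise the run fails.

We now bound the efficiency. Success is decided by measurements that are diagonal in the configurations. We may therefore compute its probability by first drawing a configuration uniformly at random. Let $d$ be $N$ minus the number of occupied parties. If $d=0$, step (i) ends with exactly the $N$ occupied parties, and the run always succeeds. This contributes $P_0$.

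The case $d=1$ has probability $P_1$, and there are then $L$ empty parties. We can describe step (i) by giving each of them an independent uniform variable $u\in[0,1]$, and letting it stay through round $t$ if and only if $u<q_t$. Let $u_1<u_2$ be the two smallest values. Step (i) stops at the first $t$ with $q_t\le u_2$, and it leaves exactly $N$ parties if $u_1<q_t$. This is guaranteed when $u_1<1/2$ and $u_2-u_1>1/(2R)$. Indeed, either $t=0$ and $q_t=1/2$, or $q_t=q_{t-1}-1/(2R)>u_2-1/(2R)$. For uniform order statistics,
\begin{equation}
\Pr[u_1\ge\tfrac12]=2^{-L},\qquad
\Pr\Big[u_2-u_1\le\frac1{2R}\Big]=1-\Big(1-\frac1{2R}\Big)^L\le\frac L{2R},\qquad
\mathbb E[u_2]=\frac2{L+1}.
\end{equation}
In step (ii), the party with two photons is always a pivot. The run fails only if one of the $N-2$ singly occupied parties is also a pivot. This has probability at most $(N-2)q\le(N-2)u_2$. Averaging over $u_2$ and adding the three contributions gives $\delta$, which proves Eq.~\eqref{eq:PN}.

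Finally, place the photons in order, so that $d$ counts those that land on an occupied party. Whatever the earlier photons did, photon $a$ does so with probability at most $(a-1)/K$. Hence $P_1\le\sum_a(a-1)/K=\lambda$ and
\begin{equation}
\Pr[d\ge2]\le\sum_{a<b}\frac{(a-1)(b-1)}{K^2}\le\frac{\lambda^2}2 .
\end{equation}
Since $1-P\le\Pr[d\ge2]+\delta P_1$, Eq.~\eqref{eq:squared} follows.

\section{Efficiency and optimality with surplus photons}\label{app:surplus}
Correctness: After the photon numbers are measured, the state is the uniform superposition of all ways to divide the $M$ labels into sets of sizes $n_1,\dots,n_K$. The $\theta_k$ contribute only a global phase. A party with $n_k\ge2$ measures
\begin{equation}\label{eq:shed}
B_U=\frac1{\sqrt{n_k}}\sum_{a\notin U}\ket a\bra{U\cup\{a\}},
\end{equation}
where $U$ runs over the sets of $n_k-1$ labels. Each set of $n_k$ labels has $n_k$ such subsets, so $\sum_UB_U^\dagger B_U=\Pi_{n_k}$. The announced sets are disjoint, and they leave $M-\sum_{k:n_k\ge1}(n_k-1)=m$ labels. Each assignment of these labels to the $m$ occupied parties, one each, arises from exactly one configuration, and all have the same amplitude. The state is therefore $\ket{\Sigma_m}$. By Eq.~\eqref{eq:sigma}, reading out one party turns $\ket{\Sigma_m}$ into $\ket{\Sigma_{m-1}}$ on the other labels. The number of configurations with exactly $m$ occupied parties is $S(M,m)K!/(K-m)!$, which gives Eq.~\eqref{eq:surplus}.

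Optimality without a reference: As in~\ref{app:bound}, the state is a mixture of sectors with definite photon numbers, and a sector with fewer than $N$ occupied parties cannot yield $\ket{\Sigma_N}$. Hence $P\le\Pr[m\ge N]$.

Scaling: The mean of $m$ is $\bar m=K[1-(1-1/K)^M]\ge\gamma N$. McDiarmid's inequality~\cite{McDiarmid} states that a function of $M$ independent variables, which changes by at most $c$ when one variable changes, falls at least $s$ below its mean with probability at most $\exp[-2s^2/(Mc^2)]$. Moving one photon changes $m$ by at most one. Taking $c=1$ and $s=(\gamma-1)N$ gives Eq.~\eqref{eq:exp}. For $\kappa=\mu=3$ we have $\gamma>1.89$ and $2(\gamma-1)^2/\mu>1/2$.

The measurement in Eq.~\eqref{eq:shed} can be avoided at the price of a smaller exponent. If every party with $n_k\ge2$ reads out all its modes, the singly occupied parties are left in a third-quantised state. For $K=M=3N$ their mean number is $M(1-1/K)^{M-1}\ge3N/e>N$, and McDiarmid's inequality applies with $c=2$. In this version, no party processes more than one photon coherently after the number measurement.

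Bound with a reference: Refine the protocol so that all its branches are pure. Let $\Lambda_k$ be the largest eigenvalue of the reduced state of party $k$. Vidal showed that $1-\Lambda_k$ does not increase on average under LOCC on pure states~\cite{Vidal}. Initially, $\Lambda_k$ is at least the vacuum probability $(1-1/K)^M$. In a successful branch that includes party $k$, we have $\Lambda_k\le1/N$. If $p_k$ is the total probability of these branches, then
\begin{equation}
p_k\Big(1-\frac1N\Big)\le1-\Big(1-\frac1K\Big)^M .
\end{equation}
Summing over $k$ and using $\sum_kp_k=NP$ gives Eq.~\eqref{eq:converse}.

Three photons with loss: Take $K=8$, $N=2$ and $M=3$. The runs without loss contribute $\frac{63}{64}\eta^3$. If only two photons are counted and they are at different parties, both parties read out the mode with label 3. If both find it empty, the third photon was the one lost, and they share $\ket{\Psi^+}$ on labels 1 and 2. This contributes $\frac78\eta^2(1-\eta)$. The sum is $\frac78\eta^2(1+\eta/8)$.

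\end{document}
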